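\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cX}{\mathcal X_n}
\newcommand{\cZ}{\mathcal Z}
\title[The exact detection boundary for spherical random graphs]{The exact detection boundary for spherical random graphs with polynomial kernels: two cycles and a spin-glass threshold}
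\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Sample $n$ uniform points on $S^{d-1}$ and join each pair with a probability that is a polynomial of bounded degree in their inner product. Luo found the order of the sample size at which this graph can be told apart from an Erd\H{o}s--R\'enyi graph, and asked what happens at that scale. We compute the limiting total variation distance as $n,d\to\infty$, for dense and sparse graphs. Let $K$ be the standardized kernel operator, let $h_\ell$ be the contribution of the $\ell$th harmonic level to $\tr K^2$, and put
\[
 n_c=2d\inf_{0<q<1}\frac{-q-\log(1-q)}{\sum_\ell h_\ell q^{2\ell}},\qquad
 \sigma^2=\binom n3(\tr K^3)^2+3\binom n4(\tr K^4)^2 .
\]
For $n\ge(1+\eps)n_c$ the distance tends to one. For $n\le(1-\eps)n_c$ it equals $2\Phi(\sigma/2)-1+o(1)$, so that triangles and four-cycles carry all the information. The threshold $n_c$ is the critical point of a mixed spherical spin glass. We also obtain one-variable formulas for the relative entropy and the Bayes error. For Luo's quartic model the distance jumps from zero to one at $n\tr K^2/d\approx6.146$, which determines his critical curve away from the jump. The proof uses a structure theorem for couplings of two Gaussian vectors and a second moment restricted to small posterior overlap.
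\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Luo \cite{Luo} showed that a spherical random graph can reveal its geometry through triangles, through four-cycles, or through a global effect that no fixed subgraph count sees. His theorem locates the three effects up to unbounded factors, and he singled out the critical regime as the central remaining problem. We solve it for all polynomial kernels of bounded degree in growing dimension, apart from the transition point itself. The cycles accumulate information gradually. The global effect contributes nothing below an explicit sample size and gives certain detection above it.

\subsection{Detection and Luo's critical curve}
Let $X=(X_1,\dots,X_n)$ consist of independent points with the uniform law $\mu$ on $S^{d-1}$. Given $X$, the edge indicators $A_{ij}$ are independent with means $W(\ip{X_i}{X_j})$. Write $P$ for the law of $A$ and $p\in(0,1)$ for its edge density. Let $Q=G(n,p)$ and $\Lambda=dP/dQ$. The standardized kernel and its operator are
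\[
 \kappa=\frac{W-p}{\sqrt{p(1-p)}},\qquad (Kf)(x)=\int\kappa(\ip xy)f(y)\,d\mu(y).
\]
On the space $\mathcal H_\ell$ of spherical harmonics of degree $\ell$, whose dimension we call $M_\ell$, the operator $K$ is a scalar $\lambda_\ell$. Put
\[
 h_\ell=M_\ell\lambda_\ell^2,\qquad h=\sum_{\ell\ge1}h_\ell=\tr K^2,\qquad\delta=\tr K^3,\qquad\tau=\tr K^4 .
\]
Let $\bar A_e=(A_e-p)/\sqrt{p(1-p)}$, and let $S_m$ be the sum of $\prod_{e\in C}\bar A_e$ over the $m$-cycles $C$ of the complete graph.

For dense polynomial kernels of bounded degree, \cite[Theorem 1.1]{Luo} states that $\TV(P,Q)$ tends to zero when $n\ll n_*$ and to one when $n\gg n_*$, where $n_*=\min\{|\delta|^{-2/3},\tau^{-1/2},d/h\}$. The third scale is the smallest for the pure harmonic kernel of degree four. For that kernel, \cite[Question 6.1]{Luo} asks for the limit of $\TV(P,Q)$ when $nh/d$ tends to a constant, and whether it lies strictly between zero and one on some interval.

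\subsection{Main results: the limiting total variation and relative entropy}
Fix $L$ and $B_0$. We let $n\to\infty$ and $d=d_n\to\infty$, and allow any polynomials $W=W_n$ such that, on $[-1,1]$,
\begin{equation}\label{eq:class}
 \deg W\le L,\qquad0\le W\le1,\qquad|W-p|\le B_0\,p(1-p).
\end{equation}
This class contains the dense kernels of \cite{Luo} and puts no lower bound on $p$. Define
\begin{equation}\label{eq:nc}
 n_c=2d\inf_{0<q<1}\frac{-q-\log(1-q)}{\sum_\ell h_\ell q^{2\ell}},\qquad
 \sigma^2=\binom n3\delta^2+3\binom n4\tau^2,
\end{equation}
with $n_c=\infty$ if $h=0$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:class} and let $n,d\to\infty$.
\begin{enumerate}
\item[(a)] If $\liminf n/n_c>1$, then $\TV(P,Q)\to1$.
\item[(b)] If $\limsup n/n_c<1$, then
\[
 \TV(P,Q)=2\Phi(\sigma/2)-1+o(1).
\]
If in addition $\sigma$ is bounded, then $\log\Lambda=\delta S_3+\tau S_4-\sigma^2/2+o(1)$ in $Q$-probability.
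\end{enumerate}
\end{theorem}

The threshold comes from a variational formula. Set
\[
 g_\ell=\frac{nh_\ell}d,\qquad G=\sum_\ell g_\ell,\qquad\xi(q)=\sum_\ell g_\ell q^{2\ell},\qquad c(q)=-\frac{q+\log(1-q)}2,
\]
\[
 F(\xi)=\sup_{0\le q<1}\Bigl\{\frac{\xi(q)}4-c(q)\Bigr\}.
\]
Then $n/n_c=\sup_q\xi(q)/4c(q)$, so $F(\xi)>0$ exactly when $n>n_c$. Since $4c(q)\ge q^2$, we have $d/h\le n_c\le C_Ld/h$.

\begin{theorem}\label{thm:entropy}
Assume \eqref{eq:class}, let $n,d\to\infty$, and suppose that $G$ is bounded. Then
\[
 \frac{\KL(P\|Q)}{nd}=F(\xi)+o(1).
\]
If moreover $\xi$ converges to a nonzero polynomial $\xi_\infty$, and the supremum in $F(\xi_\infty)$ is attained at a unique point $q_*$, then
\[
 \frac{\E\Var\bigl(W(\ip{X_1}{X_2})\mid A\bigr)}{\Var W(\ip{X_1}{X_2})}\longrightarrow1-\frac{\xi_\infty(q_*)}{\xi_\infty(1)} .
\]
\end{theorem}

The condition $n\le n_c$ says that $\xi(q)/2+q+\log(1-q)\le0$ for all $q$. This is Talagrand's high-temperature condition \cite{Talagrand} for the spherical spin glass with covariance function $\xi/2$. Harmonic level $\ell$ of the graph corresponds to an interaction of order $2\ell$.

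\subsection{The quartic model and smooth kernels}
Let $P_k$ be the zonal harmonic polynomial of degree $k$ with $P_k(1)=1$, and let
\[
 g_c(k)=2\inf_{0<q<1}\frac{-q-\log(1-q)}{q^{2k}} .
\]
Numerically, $g_c(3)\approx5.274$ and $g_c(4)\approx6.146$.

\begin{corollary}\label{cor:pure}
Fix $k\ge3$. Let $W=p(1+bP_k)$, where $0<p\le1/2$ and $0<|b|\le1$ may depend on $n$. Suppose that $d\to\infty$ and $nh/d\to g$. Then
\[
 \TV(P,Q)\longrightarrow
 \begin{cases}
 0,&g<g_c(k),\ k\ge4,\\
 2\Phi(g^{3/2}/2)-1,&g<g_c(k),\ k=3,\\
 1,&g>g_c(k).
 \end{cases}
\]
\end{corollary}

Luo's critical curve is therefore a step function whose position does not depend on $b$. The quartic transition occurs at $np/(1-p)\approx0.2561\,d^5/b^2$ at every density, which also gives the exact constant in \cite[Question 6.3]{Luo}. The transition is of first order: the fraction of the variance of $W$ explained by the graph jumps from $0$ to about $0.618$.

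\begin{corollary}\label{cor:smooth}
Fix $p_0,r,\eps>0$. Let $W_n:[-1,1]\to[0,1]$ be measurable and smooth on $[-r,r]$, with each derivative bounded there uniformly in $n$. If $p_0\le p\le1-p_0$ and $d\ge n^\eps$, then both conclusions of Theorem~\ref{thm:main} about total variation hold.
\end{corollary}

\subsection{From detection scales to exact thresholds}
Bubeck, Ding, Eldan, and R\'acz \cite{BDER} found the scale $d\asymp n^3$ for dense threshold graphs. Sparse threshold graphs have since been treated in \cite{LMSY,HMS,DMSWX}. Mao, Wu, and Xu \cite{MWX} handled smooth kernels with $W'(0)\ne0$ and conjectured that $\tr K^3$ always decides detection. Luo \cite{Luo} disproved this, and Huang and Li \cite{HL} found the scale for fixed kernels with a cusp or a finite-order flat point. These results determine orders of magnitude.

The limiting total variation in a critical window was found by R\'acz and Richey \cite{RR} for Wishart matrices, and by Mao and Wee \cite{MW} for dense threshold graphs. In both cases $d\asymp n^3$, the Gram matrix has an explicit density, and only triangles contribute. The closest work to ours appears to be the preprint of Lin and Lu \cite{LinLu}, whose title announces a tensor critical threshold for cubic kernels. We have not been able to consult its full text and cannot compare statements. We therefore claim no priority for the cubic case, or for the idea that a tensor threshold governs such graphs. Our proofs do not use that work, and they cover all degrees and all mixtures of levels.

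The constant $g_c(k)/2$ is the squared critical signal strength of spherical tensor PCA of order $2k$ \cite{JLM}. Formulas like that of Theorem~\ref{thm:entropy} are known for spiked matrices of fixed rank \cite{LM} and for linear models of sublinear rank \cite{HK,BKR}. In our model the rank is as large as $d^L$, while each row has only $d$ degrees of freedom. The overlap matrix can then have many more entries than the problem has entropy, so it cannot be fixed by a union bound.

Several of our tools are borrowed. The passage to Gaussian noise and the interpolation bound follow \cite{KXZ}. The coupling lemma uses a weak regularity argument \cite{FK} and the description of Gaussian Lancaster laws by Sarmanov and Bratoeva \cite{SB}. It is applied through the conditioning method of \cite{Montanari,RT}. The likelihood ratio is identified by small subgraph conditioning \cite{Janson}, and the expansion that we use for its second moment is a truncated form of Penrose's tree identity \cite{Penrose}. Posterior replicas were used for geometric detection in \cite{MWX}, and our bound on fixed graph moments is Luo's.

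\subsection{Proof strategy}
Let $X'$ be a sample from the posterior law of $X$. The central quantity is the overlap
\[
 \Omega=\sum_{i<j}\kappa(\ip{X_i}{X_j})\,\kappa(\ip{X_i'}{X_j'}).
\]
We show that, for any coupling of two uniform samples, $\Omega$ is bounded in terms of the linear correlations between $X_i$ and $X_i'$ on boundedly many groups of vertices. Such correlations are described by $o(nd)$ bits, and concavity of mutual information gives their cost. This proves Theorem~\ref{thm:entropy}, and shows that $\Omega=o(nd)$ below $n_c$. We then compute the second moment of $\Lambda$, restricted to small $\Omega$, up to an error $o(1)$.

Section~\ref{sec:prelim} collects uniform estimates, and Section~\ref{sec:examples} derives the corollaries from the theorems. Section~\ref{sec:detect} proves Theorem~\ref{thm:main}(a), Section~\ref{sec:upper} proves Theorem~\ref{thm:entropy}, and Section~\ref{sec:below} proves Theorem~\ref{thm:main}(b). Section~\ref{sec:questions} lists open problems. The appendix treats fixed subgraphs.

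\section{Harmonic decomposition and uniform estimates}\label{sec:prelim}
Constants $C$ depend on $L$, on $B_0$, and on the bounds for $G$ and $\sigma$ when these are assumed. The symbols $O(\cdot)$ and $o(\cdot)$ may also depend on auxiliary parameters that are held fixed. All inequalities are asserted for large $n$.

\subsection{Polynomials on the sphere}
Let $Y_\ell(x)\in\mathbb R^{M_\ell}$ list an orthonormal basis of $\mathcal H_\ell$. We use the following standard facts \cite{DaiXu}: $\ip{Y_\ell(x)}{Y_\ell(y)}=M_\ell P_\ell(\ip xy)$, $|P_\ell|\le1$, $M_1=d$, and $M_\ell\sim d^\ell/\ell!$. The three-term recurrence gives
\begin{equation}\label{eq:hermite}
 \sqrt{M_\ell}\,P_\ell(u/\sqrt d)\longrightarrow H_\ell(u)
\end{equation}
coefficientwise, where $H_\ell$ is the orthonormal Hermite polynomial. In particular $P_\ell(t)\to t^\ell$ coefficientwise, $1-P_\ell(t)\le C(1-t)$, and $|P_\ell(t)|\le C(|t|+d^{-1/2})^\ell$.

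\begin{lemma}\label{lem:poly}
Let $u$ be a polynomial on $S^{d-1}\times S^{d-1}$ of degree at most $L$ in each variable.
\begin{enumerate}
\item[(a)] $\|u\|_r\le C_r\|u\|_2$ for every finite $r$.
\item[(b)] The gradient, the Hessian (in operator norm), and each harmonic component of $u$ are bounded by $C\|u\|_\infty$.
\item[(c)] There is $c_0=c_0(L)>0$ such that $\log\E e^u\le C\|u\|_2^2$ whenever $\E u=0$ and $\|u\|_\infty\le c_0d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The product has Ricci curvature $d-2$, and the components of $u$ have Laplace eigenvalues at most $Cd$. So (a) is hypercontractivity of the heat semigroup \cite[Chapter 5]{BGL}.

Along a unit-speed geodesic, $u$ is a trigonometric sum with frequencies at most $2L$, and Bernstein's inequality bounds its derivatives. On one sphere, the average of $\sum u_\ell$ over the rotations fixing $y$ is $\sum u_\ell(y)P_\ell(\ip y\cdot)$. Since $P_\ell\to t^\ell$, we get $|u_\ell(y)|\le C\|u\|_\infty$. Applying this in each variable proves (b).

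Let $\nu$ be the uniform law on the product and $\nu_u\propto e^u\nu$. For small $c_0$, part (b) gives $\operatorname{Ric}-\operatorname{Hess}u\ge d/2$. The Bakry--\'Emery logarithmic Sobolev inequality for $\nu_u$ \cite[Section 5.7]{BGL} then yields
\[
 \log\E e^u=\KL(\nu\|\nu_u)\le d^{-1}\E_\nu|\nabla u|^2\le C\|u\|_2^2.\qedhere
\]
\end{proof}

Write $\kappa=\sum_{\ell=1}^La_\ell P_\ell$, so that $a_\ell=M_\ell\lambda_\ell$ and $h_\ell=a_\ell^2/M_\ell$. Let $\beta=\sum|a_\ell|$. Then \eqref{eq:class} and Lemma~\ref{lem:poly}(b) give
\begin{equation}\label{eq:beta}
 \beta^2\le Cp(1-p),\qquad h\le\beta^2/d,\qquad\beta^2\le CGd^{L+1}/n .
\end{equation}

\subsection{Typical configurations}
Put $N_k=n+M_k\sqrt d$.

\begin{lemma}\label{lem:typical}
There are sets $\cX$ of configurations with $\PP(X\in\cX)\to1$ and the following property. For each fixed integer $b\ge0$ and all large $n$, every $X\in\cX$, $k\le L$ and unit vector $f\in\mathcal H_k$ satisfy
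\[
 \sum_i\bigl(f(X_i)^2-b^2\bigr)_+\le\frac{CN_k}{1+b^2}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:poly}(a), the mean of the sum is at most $Cn/(1+b^2)$. Write $(f^2-b^2)_+=f^2-\min(f^2,b^2)$. The matrix Bernstein inequality \cite[Theorem 6.1.1]{Tropp} gives
\begin{equation}\label{eq:bernstein}
 \E\Bigl\|\sum_iY_k(X_i)Y_k(X_i)^\top-nI\Bigr\|_\op\le C\bigl(\sqrt{nM_k\log M_k}+M_k\log M_k\bigr).
\end{equation}
By symmetrization and contraction, the expected uniform deviation of $\sum_i\min(f(X_i)^2,b^2)$ from its mean is at most $Cb\sqrt{nM_k}$. Both bounds are $o(N_k)$. Apply Markov's inequality and a diagonal argument in $b$.
\end{proof}

For the rest of this section let $G$ be bounded. Let $\bY_k$ be the matrix with rows $Y_k(X_i)$. Then $\|\bY_k\|_\op^2\le CN_k$ on $\cX$. For $k\ge\ell$,
\begin{equation}\label{eq:N}
 h_kN_k\le Cd,\qquad|a_\ell\lambda_k|N_k\le C\bigl(d\sqrt{g_\ell M_\ell/M_k}+\sqrt d\bigr).
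\end{equation}
Let $\theta(X)=(\kappa(\ip{X_i}{X_j}))_{i<j}$. Then $\Omega=\ip{\theta(X)}{\theta(X')}=\sum_{k,\ell}\Omega_{k\ell}$, where
\[
 \Omega_{k\ell}=a_ka_\ell\sum_{i<j}P_k(\ip{X_i}{X_j})P_\ell(\ip{X_i'}{X_j'})
 =\tfrac12\bigl(\lambda_k\lambda_\ell\|\bY_k^\top\bY_\ell'\|_F^2-na_ka_\ell\bigr).
\]
Suppose $X,X'\in\cX$. For $k>\ell$ the squared norm is at most $CN_knM_\ell$, so $|\Omega_{k\ell}|\le Cn\sqrt d$ by \eqref{eq:N}. The case $k<\ell$ is symmetric. For $k=\ell$ the squared norm is at least the squared trace divided by $M_k$. Hence
\begin{equation}\label{eq:overlap-lower}
 \Omega\ge\frac{nd}2\sum_kg_k\Bigl(\frac1n\sum_iP_k(\ip{X_i}{X_i'})\Bigr)^2-Cn\sqrt d\qquad(X,X'\in\cX).
\end{equation}
Finally, $\E|\theta|^4\le C(nd)^2$ by Lemma~\ref{lem:poly}(a). Under any coupling of two uniform samples, an event of vanishing probability therefore contributes $o(nd)$ to $\E|\Omega|$.

\section{Pure and smooth kernels}\label{sec:examples}
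This section applies the two theorems. Later sections do not depend on it.

\begin{proof}[Proof of Corollary~\ref{cor:pure}]
Here $h=b^2p/((1-p)M_k)$ and $\xi(q)=Gq^{2k}$, so $n/n_c=G/g_c(k)$. Also $n^3\delta^2=G^3d^3/M_k$ and $n^4\tau^2=G^4d^4/M_k^2$. Thus $\sigma^2\to g^3$ for $k=3$, and $\sigma\to0$ for $k\ge4$.
\end{proof}

In this example $q_*=0$ for $g<g_c(k)$. For $g>g_c(k)$, it is the largest root of $kgq^{2k-2}(1-q)=1$. By Theorem~\ref{thm:entropy}, the explained fraction of the variance tends to $q_*^{2k}$. For $k=4$ the root at $g_c(4)$ is about $0.9417$, which gives the jump stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
We have $W(0)=p+o(1)$. Fix an integer $m>5/\eps$, and let $T$ be the Taylor polynomial of $W-W(0)$ of degree $2m-1$. Choose a fixed $N$ with $|T(t)|(1-t^{2m})^N\le p_0/2$ on $[-1,1]$. Then $\widetilde W=W(0)+T(t)(1-t^{2m})^N$ satisfies \eqref{eq:class}, and $|W-\widetilde W|=O(t^{2m})$. The two kernels are thus within $O(d^{-m})=O(n^{-5})$ in $L^2$. Replacing $W$ by $\widetilde W$ changes $P$ and $Q$ by $o(1)$ in total variation, and changes $\sigma$ and $n/n_c$ by $o(1)$.
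\end{proof}

\section{Detection above the threshold}\label{sec:detect}
We prove the lower bound in Theorem~\ref{thm:entropy} and deduce Theorem~\ref{thm:main}(a). In this section and the next, $G$ is bounded, $x_i=\sqrt d\,X_i$, and $Z,Z',\dots$ are independent standard Gaussian vectors.

\subsection{Gaussian observations}
Let $v_1,v_2$ be bounded random vectors. Let $\mathcal I(s_1,s_2)$ be the mutual information between $(v_1,v_2)$ and $(\sqrt{s_1}v_1+Z,\sqrt{s_2}v_2+Z')$, possibly conditional on side information. If $C_{ab}$ is the posterior covariance of $v_a$ and $v_b$, then by \cite{GSV,PP},
\begin{equation}\label{eq:immse}
 \partial_a\mathcal I=\tfrac12\E\tr C_{aa},\qquad\partial_a\partial_b\mathcal I=-\tfrac12\E\|C_{ab}\|_F^2,
\end{equation}
and $\mathcal I$ is jointly concave. The sum of $\tilde v+\sqrt{1-\eta}Z$ and $v-\tilde v+\sqrt\eta Z'$ is a unit-noise observation of $v$. Data processing and concavity therefore give
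\begin{equation}\label{eq:stability}
 I(v;v+Z)\le\frac{I(\tilde v;\tilde v+Z)}{1-\eta}+\frac{\E|v-\tilde v|^2}{2\eta},\qquad0<\eta<1,
\end{equation}
for all square-integrable $v,\tilde v$. Define
\[
 I_n(s)=I(X;\sqrt s\,\theta+Z),\qquad f_n(s)=\frac{s\E|\theta|^2/2-I_n(s)}{nd}.
\]
The function $f_n$ is convex, with $f_n(0)=0$ and $0\le f_n'\le G/4$. Our arguments about $f_n$ use only the boundedness of $\beta$ and $G$. By rescaling $\kappa$, it therefore suffices to prove statements about $f_n(s)$ at $s=1$.

\begin{lemma}\label{lem:universal}
Let $A^r$ reveal each entry of $A$ independently with probability $r$. For fixed $r\in[0,1]$ and $s\ge0$,
\[
 I(X;A^r,\sqrt s\,\theta+Z)=I_n(r+s)+o(nd).
\]
Moreover, $\KL(P\|Q)=nd\,f_n(1)+o(nd)$.
\end{lemma}
\begin{proof}
For $u\ge-1$ we have $|(1+u)\log(1+u)-u-u^2/2|\le|u|^3$. The relative entropy of $\operatorname{Bernoulli}(p+t\sqrt{p(1-p)})$ from $\operatorname{Bernoulli}(p)$ is thus $t^2/2+O(|t|^3/\sqrt{p(1-p)})$. Let $\omega$ be any collection of observations that is conditionally independent of $A_e$ given $X$. Take $t=\theta_e$ and $t=\E[\theta_e|\omega]$, and use \eqref{eq:beta} and $\E|\theta_e|^3\le Ch^{3/2}$. This gives
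\begin{equation}\label{eq:one-edge}
 I(X;A_e\mid\omega)=\tfrac12\E\Var(\theta_e\mid\omega)+O(h/\sqrt d).
\end{equation}
By \eqref{eq:immse}, a fresh observation $\sqrt r\theta_e+Z'_e$ has conditional information $\frac r2\E\Var(\theta_e|\omega)+O(h^2)$. Replace the entries of $A^r$ by such observations one at a time. The total error is $O(n^2h/\sqrt d)=o(nd)$. For the last assertion, use $\KL(P\|Q)=\E\KL(P_{A|X}\|Q)-I(X;A)$ and the same expansion.
\end{proof}

\subsection{The interpolation bound}
\begin{proposition}\label{prop:lower}
For each fixed $s\ge0$, $f_n(s)\ge F(s\xi)-o(1)$.
\end{proposition}
\begin{proof}
Add the observation $\sqrt t\,x+Z'$. Let $f(s,t)$ be $s\E|\theta|^2/2+tnd/2$ minus the mutual information, divided by $nd$. Let $X'$ be a posterior sample. Let $m$ and $C_1$ be the posterior mean and covariance of $X_1$, and put $\hat q=\E|m|^2$. By \eqref{eq:immse},
\[
 \partial_sf=\frac{\E\Omega}{2nd},\qquad\partial_tf=\frac{\hat q}2,\qquad\partial_t^2f\ge\frac d2\,\E\|C_1\|_F^2 .
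\]
Hence $\int_0^\infty\E\|C_1\|_F^2\,dt\le1/d$ for each $s$. Given the observations, $\ip{X_1}{X_1'}$ has mean $|m|^2$ and variance $\|C_1\|_F^2+2m^\top C_1m\le3\|C_1\|_F$. By \eqref{eq:overlap-lower}, $P_k\to t^k$ and Jensen's inequality,
\[
 \partial_sf\ge\xi(\hat q)/4-C(\E\|C_1\|_F^2)^{1/4}-o(1).
\]
Fix $q\in[0,1)$ and put $v=\xi'(q)/2$. Convexity gives $\xi(\hat q)/4-v\hat q/2\ge\xi(q)/4-vq/2$. Integrate along the path $t=t_0+v(1-s)$, $0\le s\le1$, and average over $t_0\in[0,d^{-1/2}]$. The averaged error tends to zero, so
\[
 f_n(1)\ge f(0,v)+\xi(q)/4-vq/2-o(1).
\]
Gaussian inputs maximize mutual information at a given second moment, so $f(0,v)\ge(v-\log(1+v))/2$. Finally, $v(1-q)-\log(1+v)\ge q+\log(1-q)$ for all $v\ge0$. The errors are uniform in $q$.
\end{proof}

\subsection{The likelihood ratio test}
\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Restrict the graph to $\min(n,\lceil2n_c\rceil)$ vertices. This number diverges by \eqref{eq:beta}, and now $G$ is bounded. Along a subsequence $\xi$ converges, and the limit satisfies $\sup_q\xi(q)/4c(q)>1$. Lemma~\ref{lem:universal} and Proposition~\ref{prop:lower} give $\E_P\log\Lambda\ge2\eta nd$ for some fixed $\eta>0$.

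Let $\Lambda_i$ be the likelihood ratio of the graph without vertex $i$, and let $D_i=\log(\Lambda/\Lambda_i)$. Then $\E_Pe^{-D_i}\le1$. Convexity of the $\chi^2$-divergence gives
\[
 \E_Pe^{D_i}\le\E\prod_{j\ne i}(1+\theta_{ij}^2)=(1+h)^{n-1}\le e^{Gd}.
\]
Hence $\E_PD_i^2\le Cd^2$. Generate the edges from independent uniform variables $U_{ij}$. The blocks $(X_i,(U_{ij})_{j<i})$ are independent, and $\Lambda_i$ does not depend on block $i$. The Efron--Stein inequality gives $\Var_P\log\Lambda\le Cnd^2$. The event $\{\log\Lambda\ge\eta nd\}$ therefore has $P$-probability $1-O(1/n)$, while its $Q$-probability is at most $e^{-\eta nd}$.
\end{proof}

\section{The relative entropy: from nonlinear to linear overlaps}\label{sec:upper}
We now prove that $f_n(s)\le F(s\xi)+o(1)$. This is immediate if $G\to0$, so assume that $G$ is bounded away from zero. Then $d^2=O(n)$ by \eqref{eq:beta}.

\subsection{Couplings of two Gaussian vectors}
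Let $z=(x,x')$ be any coupling of two standard Gaussian vectors in $\mathbb R^d$, and let $w=(y,y')$ be an independent copy of $z$. Put $U=\ip xy/\sqrt d$ and $U'=\ip{x'}{y'}/\sqrt d$. The matrix $\E xx'^\top$ alone does not control the dependence between $U$ and $U'$, as the coupling $x'=\pm x$ with a fair sign shows. It does so after a bounded partition.

\begin{lemma}\label{lem:coupling}
For every $\eta>0$ there is $J$ such that the following holds for all large $d$ and all couplings. There are a partition $\mathcal B$ of $\mathbb R^{2d}$ into at most $J$ cells and a $\mathcal B$-measurable matrix $R$ with
\[
 \|R\|_\op\le1,\qquad\E\bigl\|\E[xx'^\top\mid\mathcal B]-R\bigr\|_F^2\le2J,
\]
such that, for $1\le k,\ell\le L$,
\[
 |\E H_k(U)H_\ell(U')|\le\mathbf1_{k=\ell}\,\E\bigl(\|R\|_F^2/d\bigr)^k+\eta .
\]
\end{lemma}
\begin{proof}
Fix a small $\eps>0$.

\emph{The partition.} Regard $v=xx'^\top$ as a vector and let $\Sigma=\E vv^\top$, with unit eigenvectors $e_r$ and eigenvalues $d\alpha_r$. We have $\sum\alpha_r^2=\E U^2U'^2\le9$, so at most $9/\eps^2$ of the $\alpha_r$ exceed $\eps$. The function $\varphi_r=\ip{e_r}v/\sqrt d$ satisfies $\E\varphi_r^2=\alpha_r$ and $\alpha_r\varphi_r(z)=\E_w[UU'\varphi_r(w)]$. Hence $\|\varphi_r\|_4\le C\eps^{-1/2}$ when $\alpha_r>\eps$. Quantizing these functions gives a partition $\mathcal B$ with at most $J(\eps)$ cells such that $\sum_{\alpha_r>\eps}\E\Var(\varphi_r|\mathcal B)\le\eps$. Let $R^0=\E[v|\mathcal B]$. Splitting a test vector between the large and the small eigenvalues, we obtain
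\begin{equation}\label{eq:regular}
 \|\Sigma-\E R^0\otimes R^0\|_\op\le4\eps d .
\end{equation}

Let $R$ be $R^0$ with each singular value $r_j$ replaced by $\min(r_j,1)$. On a cell of probability $\pi_a$, let $I+D$ and $I+D'$ be the conditional second moments of $x$ and $x'$. Since $\Var(x^\top Mx)\le2\|M\|_F^2$ for every matrix $M$, we have $\|D\|_F^2,\|D'\|_F^2\le2/\pi_a$. If $u_j,u_j'$ are the singular vectors of $R^0$, then $r_j-1\le(u_j^\top Du_j+u_j'^\top D'u_j')/2$. Thus $\|R^0-R\|_F^2\le2/\pi_a$ on the cell, and $\E\|R^0-R\|_F^2\le2J$.

\emph{The second Hermite level.} Let $\varrho_0=\ip{R(z)}{R(w)}/d$. We claim that
\begin{equation}\label{eq:level-two}
 \E H_2(U)H_2(U')\le\E\varrho_0^2+C\sqrt\eps+o(1).
\end{equation}
Define the tensors
\[
 \mathsf T_{ijkl}=\E(x_ix_j-\delta_{ij})(x'_kx'_l-\delta_{kl}),\qquad
 \mathsf S_{ijkl}=\E(R_{ik}R_{jl}+R_{il}R_{jk}),\qquad\Delta=\mathsf T-\mathsf S .
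\]
The variable $\ip{xx^\top-I}{yy^\top-I}/d$ differs from $U^2-1$ by $o(1)$ in $L^2$. So the left side of \eqref{eq:level-two} is $\|\mathsf T\|_F^2/2d^2+o(1)$. Also $\|\mathsf S\|_F^2=2d^2\E\varrho_0^2+O(d)$. It remains to bound $\|\mathsf T\|_F^2-\|\mathsf S\|_F^2=\ip\Delta{\mathsf S}+\ip\Delta{\mathsf T}$.

Write $\|\Delta\|_{ij|kl}$ for the operator norm with the indicated row and column indices, and similarly for other splittings. The variance bound above and $\|R\|_\op\le1$ give
\[
 \|\Delta\|_{ij|kl}\le4,\qquad\text{hence}\qquad\|\Delta\|_F\le4d,\qquad\|\Delta\|_{ijk|l}\le4\sqrt d .
\]
In the splitting $ik|jl$, the tensor $\mathsf T$ is $\Sigma-I$, and $\mathsf S$ is $\E R\otimes R$ plus an operator of norm at most one. By \eqref{eq:regular}, $\|\Delta\|_{ik|jl}\le4\eps d+O(\sqrt d)\le5\eps d$. In particular $|\ip\Delta{\mathsf S}|\le10\eps d^2$.

Let $N_{kl}=\sum_{ij}\Delta_{ijkl}(x_ix_j-\delta_{ij})$, a centered symmetric random matrix. Then
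\[
 \ip\Delta{\mathsf T}=\E\,x'^\top Nx'\le Cd\,(\E\tr N^4)^{1/4},
\]
and the right side involves only the Gaussian law of $x$. By Wick's formula, $\E\tr N^4$ is a sum of boundedly many contractions of four copies of $\Delta$. The indices $k,l$ join the copies in a cycle. The indices $i,j$ join them in a loopless $2$-regular multigraph. We split the copies into two pairs, contract all shared indices within each pair, and apply Cauchy--Schwarz. There are three cases.
\begin{itemize}
\item The multigraph has two double edges, between neighbors on the cycle. The term is at most $\|\Delta\|_{ijk|l}^2\|\Delta\|_F^2\le Cd^3$.
\item It has two double edges, between opposite copies. The term is at most $\|\Delta\|_{ij|kl}^2\|\Delta\|_F^2\le Cd^2$.
\item It is a four-cycle, and so contains a perfect matching of neighbors. The term is at most $\|\Delta\|_{ik|jl}^2\|\Delta\|_F^2\le C\eps^2d^4$.
\end{itemize}
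Hence $\ip\Delta{\mathsf T}\le C\sqrt\eps\,d^2$, and \eqref{eq:level-two} follows.

\emph{The other levels.} For a cell $a$ and $k,\ell\ge0$, the matrix $\E[\mathbf1_aY_k(x/|x|)Y_\ell(x'/|x'|)^\top]$ has operator norm at most one. Its squared Frobenius norm is thus at most $\min(M_k,M_\ell)$. By the addition formula and \eqref{eq:hermite}, for $k\ne\ell$,
\begin{equation}\label{eq:offdiag}
 \bigl|\E[H_k(U)H_\ell(U');z\in a,w\in b]\bigr|\le\frac{\min(M_k,M_\ell)}{\sqrt{M_kM_\ell}}+o(1)=o(1).
\end{equation}
This settles the case $k\ne\ell$.

For $k=\ell$, take any sequence of couplings with $d\to\infty$. Pass to a subsequence along which the two cell labels and $(U,U',\varrho_0)$ converge jointly in law. All moments converge as well. Condition the limit on a pair of labels $(a,b)$ of positive probability. By \eqref{eq:offdiag}, $U$ and $U'$ are then standard normal, and $\E[H_k(U')|U]=c_kH_k(U)$ with $|c_k|\le1$. So $\E[U'^k|U=u]$ is a polynomial of degree at most $k$, in which $u^k$ has coefficient $c_k$. As $u\to\infty$ outside a null set, the conditional law of $U'/u$ therefore has a limit point with moments $c_k$. It is supported in $[-1,1]$. This is the representation of \cite{SB}.

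Let $\varrho$ have this law given $(a,b)$. Then $\E\varrho^k=\lim\E H_k(U)H_k(U')$. Before the limit, $\E[UU'|a,b]=\ip{R^0(z)}{R^0(w)}/d$, so $\E[\varrho|a,b]=\varrho_0$. Now \eqref{eq:level-two} says that $\E(\varrho-\varrho_0)^2\le C\sqrt\eps$. Hence $|\E\varrho^k|\le\E|\varrho_0|^k+C\eps^{1/4}$. Cauchy--Schwarz gives $\E|\varrho_0|^k\le\E(\|R\|_F^2/d)^k$ for each $d$. Choosing $\eps$ with $C\eps^{1/4}<\eta$ completes the proof.
\end{proof}

\subsection{Linearization of the overlap}
For a $d\times d$ matrix $B$ with singular values $b_j$, let
\[
 \psi(B)=\frac12\sum_j\bigl(b_j-\log(1+b_j)\bigr),\qquad\mathcal L_B(x,x')=\frac12x^\top Bx'-\psi(B).
\]

\begin{proposition}\label{prop:linear}
Fix $\eta\in(0,1)$, and let $(X,X')$ be any coupling of two uniform samples. There are matrices $B_1,\dots,B_n$ of operator norm at most $1/\eta$, determined by $(X,X')$ and independent randomness, such that $\mathbf B=(B_i)$ takes $e^{o(nd)}$ values and
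\[
 \tfrac12\E\Omega\le nd\,\bigl(F(\xi)+C\eta\bigr)+\sum_i\E\mathcal L_{B_i}(x_i,x_i').
\]
\end{proposition}
\begin{proof}
Let $R$ have singular values $r_j\le1$, and put $q=\|R\|_F/\sqrt d$ and $s_j=(1-\eta)r_j$. Let $B$ have the same singular vectors as $R$, with singular values $s_j/(1-s_j)$. The function $u\mapsto c(\sqrt u)=\sum_{m\ge2}u^{m/2}/2m$ is convex, so
\begin{equation}\label{eq:dual}
 \tfrac12\ip BR-\psi(B)\ge\sum_jc(s_j)\ge d\,c\bigl((1-\eta)q\bigr)\ge d\Bigl(\frac{\xi(q)}4-F(\xi)-C\eta\Bigr).
\end{equation}
Let $\mathcal N$ be an $\eta$-net, in operator norm, of the ball of radius $1/\eta$. We may take $|\mathcal N|=e^{O(d^2)}$. Rounding $B$ to $\mathcal N$ only changes the constant $C$.

Let $\chi=\sum_\ell\operatorname{sgn}(a_\ell)\sqrt{g_\ell}H_\ell$. By Lemma~\ref{lem:coupling} and \eqref{eq:dual}, every Gaussian coupling $\pi$ admits a set $\mathcal A\subset\mathcal N$ with $|\mathcal A|\le J$ and
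\begin{equation}\label{eq:single}
 \tfrac14\E_{\pi\otimes\pi}\chi(U)\chi(U')\le F(\xi)+C\eta+\frac1d\,\E_\pi\max_{B\in\mathcal A}\mathcal L_B .
\end{equation}

Suppose first that $n\ge d^{5/2}$. After a random relabeling, the pairs $(X_i,X_i')$ are exchangeable. Let $\tilde x_i=\sqrt{1-1/d}\,\varrho_iX_i+Z_i/\sqrt d$, where the $\varrho_i$ are independent copies of the length of a standard Gaussian vector. Define $\tilde x_i'$ in the same way with fresh randomness, and let $\tilde z_i=(\tilde x_i,\tilde x_i')$. Each of the two sequences consists of independent standard Gaussian vectors, and $\E|\tilde x_i-x_i|^2\le C$. If $U,U'$ are formed from two distinct pairs $\tilde z_i,\tilde z_j$, then \eqref{eq:hermite} gives
\[
 \tfrac12\E\Omega=\tfrac{nd}4\bigl(\E\chi(U)\chi(U')+o(1)\bigr).
\]

Because of the added noise, $\tilde z_i$ has mutual information at most $d\log d$ with all the other pairs. By exchangeability, the increments of $t\mapsto I(\tilde z_{t+1};\tilde z_1,\dots,\tilde z_t)$ are $I(\tilde z_{t+1};\tilde z_{t+2}|\tilde z_1,\dots,\tilde z_t)$. So for some $t\le\sqrt n$, the variable $\omega=(\tilde z_1,\dots,\tilde z_t)$ satisfies
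\[
 I(\tilde z_{t+1};\tilde z_{t+2}\mid\omega)\le\frac{d\log d}{\sqrt n}=o(1).
\]
Independence of the $\tilde x_i$ gives $(n-t)I(\tilde x_{t+1};\omega)\le I((\tilde x_i)_{i>t};\omega)\le td\log d$. Thus $I(\tilde x_{t+1};\omega)=o(1)$, and likewise for $\tilde x'_{t+1}$.

By Pinsker's inequality and maximal couplings of the marginals, there are Gaussian couplings $\pi_\omega$ such that the law of $(\tilde z_{t+1},\tilde z_{t+2})$ given $\omega$ is within $o(1)$ of $\pi_\omega\otimes\pi_\omega$ in mean total variation. The integrands $\chi(U)\chi(U')$ and $d^{-1}\max_{\mathcal A}\mathcal L_B$ have bounded second moments under both laws. Hence \eqref{eq:single}, with $\mathcal A=\mathcal A_\omega$ and averaged over $\omega$, holds for the true law up to $o(1)$.

For $i>t$ let $B_i\in\mathcal A_\omega$ maximize $\mathcal L_B(\tilde z_i)$, and for $i\le t$ let $B_i=0$. Replacing $\tilde z_i$ by $(x_i,x_i')$ costs $O(\sqrt d)$ per vertex in expectation. After the relabeling is undone, $\mathbf B$ takes at most $|\mathcal N|^J(J+1)^n=e^{o(nd)}$ values.

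Suppose finally that $n<d^{5/2}$. Then $g_\ell\to0$ for $\ell\ge2$, so $\E\Omega=\E\Omega_{11}+o(nd)$. With $R^0=n^{-1}\sum_ix_ix_i'^\top$ we have $\Omega_{11}/2\le ng_1\|R^0\|_F^2/4$. By \eqref{eq:bernstein}, $\|R^0\|_\op\le1+o(1)$ with probability tending to one. On that event take every $B_i$ to be the matrix in $\mathcal N$ given by \eqref{eq:dual} for $R=R^0/\max(1,\|R^0\|_\op)$. Off it take $B_i=0$.
\end{proof}

\subsection{The cost of linear overlap}
We first modify $\theta$ off the typical set. For $X,X'\in\cX$,
\[
 \|\bY_k-\bY_k'\|_F^2=2M_k\sum_i\bigl(1-P_k(\ip{X_i}{X_i'})\bigr)\le CM_k|x-x'|^2/d .
\]
Together with \eqref{eq:N}, this gives $|\lambda_k|\,\|\bY_k\bY_k^\top-\bY_k'\bY_k'^\top\|_F\le C|x-x'|$. Also $|\theta|^2\le Cnd$ on $\cX$. By Kirszbraun's theorem and projection onto a ball, there is a $C$-Lipschitz function $\tilde\theta$ of $x$ that agrees with $\theta$ on $\cX$ and satisfies $|\tilde\theta|^2\le Cnd$ everywhere. Since $\E|\theta-\tilde\theta|^2=o(nd)$, inequality \eqref{eq:stability} shows that using $\tilde\theta$ changes $f_n(s)$ by $o(1)$.

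\begin{proposition}\label{prop:cost}
Let $X'$ be a posterior sample given $Y=\tilde\theta(X)+Z$, and let $\mathbf B$ be as in Proposition~\ref{prop:linear}. For each fixed $\eps\in(0,1)$,
\[
 \frac1{nd}\sum_i\E\mathcal L_{B_i}(x_i,x_i')\le\frac{(1-\eps)f_n\bigl(1/(1-\eps)\bigr)-f_n(1)}\eps+o(1).
\]
\end{proposition}
\begin{proof}
\emph{Decoupling the replicas.} Since $X$ and $X'$ are independent given $Y$, we have $I(X;X'|Y,\mathbf B)\le H(\mathbf B)=o(nd)$. Let $y=\sqrt t\,x+Z'$, $y'=\sqrt{t'}x'+Z''$ and $\omega=(Y,\mathbf B,y,y')$. By \eqref{eq:immse}, the value of $I(y;y'|Y,\mathbf B)$ at $t=t'=t_0$ is
\[
 \frac12\int_0^{t_0}\!\!\int_0^{t_0}\E\|\Cov(x,x'\mid\omega)\|_F^2\,dt\,dt',
\]
and this is at most $H(\mathbf B)$. Let $t_0\to0$ slowly. We find $t,t'\le t_0$ with $\E\|\Cov(x,x'|\omega)\|_F^2=o(nd)$. For these values, $I(X,X';\omega|Y)\le H(\mathbf B)+t_0nd=o(nd)$.

Put $m_i=\E[x_i|\omega]$, $m_i'=\E[x_i'|\omega]$, $T_i=(B_iB_i^\top)^{1/2}$ and $T_i'=(B_i^\top B_i)^{1/2}$. Since $\sum_i\|B_i\|_F^2=O(nd)$,
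\[
 \sum_i\E x_i^\top B_ix_i'=\sum_i\E m_i^\top B_im_i'+o(nd)\le\frac12\sum_i\E\bigl(m_i^\top T_im_i+m_i'^\top T_i'm_i'\bigr)+o(nd).
\]
Let $T=\operatorname{diag}(T_i)$. By symmetry between the replicas, it suffices to prove
\begin{equation}\label{eq:cost}
 \frac\eps2\,\E\bigl[m^\top Tm-\tr T+\log\det(I+T)\bigr]\le I_n(1)-(1-\eps)I_n\Bigl(\frac1{1-\eps}\Bigr)+o(nd).
\end{equation}

\emph{A fixed side channel.} For deterministic $T$, let $v(x)=(\tilde\theta(x),\sqrt\eps\,T^{1/2}x)$, and observe $(Y,Y^+)=v(x)+\mathbf Z$ with standard Gaussian noise $\mathbf Z$. The information density is
\[
 \imath_T(x,\mathbf Z)=-\log\E_{\bar x}\exp\Bigl(-\tfrac12|v(x)-v(\bar x)|^2-\ip{\mathbf Z}{v(x)-v(\bar x)}\Bigr),
\]
where $\bar x$ is an independent copy of $x$. We use concavity at the point $(1,\eps)=(1-\eps)(\frac1{1-\eps},0)+\eps(0,1)$, and compare $x$ with a Gaussian vector by \eqref{eq:stability}. Uniformly in $T$, this gives
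\begin{equation}\label{eq:info-lower}
 \E\imath_T\ge(1-\eps)I_n\Bigl(\frac1{1-\eps}\Bigr)+\frac\eps2\log\det(I+T)-o(nd).
\end{equation}
The map $v$ is $O(1)$-Lipschitz and bounded by $O(\sqrt{nd})$. Differentiation shows that $\imath_T$ is $O(\sqrt{nd})$-Lipschitz in $\mathbf Z$, and that $\E_{\mathbf Z}\imath_T$ is $O(\sqrt{nd})$-Lipschitz in $x$. By Gaussian and spherical concentration, $\imath_T$ is subgaussian with variance proxy $O(nd)$. The same holds for $x^\top Tx$. The expected maximal deviation over the $e^{o(nd)}$ possible values of $T$ is therefore $o(nd)$.

\emph{The random side channel.} Now let $T=T(\mathbf B)$, with fresh noise in $Y^+$. By the maximal bound, \eqref{eq:info-lower} holds with an expectation on the right, and $\E x^\top Tx=\E\tr T+o(nd)$. Let $\nu_T(\cdot|Y)$ be the conditional law of $Y^+$ in the model with deterministic $T$. Then
\[
 \E\imath_T=I(X;Y)+I(X;Y^+\mid\omega)+\E\KL\bigl(P_{Y^+|\omega}\,\|\,\nu_T(\cdot|Y)\bigr).
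\]
The two laws in the last term are the images of $P_{X|\omega}$ and $P_{X|Y}$ under the same channel. That term is thus at most $I(X;\omega|Y)=o(nd)$. By \eqref{eq:immse}, the middle term is at most $\frac\eps2\E(x^\top Tx-m^\top Tm)$. Comparison with \eqref{eq:info-lower} proves \eqref{eq:cost}.
\end{proof}

\subsection{The formula and the posterior overlap}
\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Pass to a subsequence along which $\xi\to\xi_\infty$ and $f_n$ converges to a convex function $f$. Suppose that $f$ is differentiable at $1$. For the coupling of Proposition~\ref{prop:cost}, \eqref{eq:immse} and convexity give $\E\Omega/2nd\to f'(1)$. Combine Propositions~\ref{prop:linear} and~\ref{prop:cost}, and let $\eps,\eta\to0$. We obtain
\[
 f'(1)\le F(\xi_\infty)+f'(1)-f(1).
\]
By rescaling, $f(s)\le F(s\xi_\infty)$ at every point of differentiability, and by continuity at every $s$. Proposition~\ref{prop:lower} gives equality. Lemma~\ref{lem:universal} now yields the formula for the relative entropy.

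Let $\mathcal M=\E|\E[\theta|A]|^2$ and $0<s<1$. By \eqref{eq:immse}, $I(X;\sqrt s\theta+Z|A)\le\frac s2(\E|\theta|^2-\mathcal M)$. Revealing the missing entries one at a time and using \eqref{eq:one-edge}, we also get $I(X;A)-I(X;A^{1-s})\ge\frac s2(\E|\theta|^2-\mathcal M)-o(nd)$. By Lemma~\ref{lem:universal},
\begin{equation}\label{eq:sandwich}
 \frac{F(\xi)-F((1-s)\xi)}s-o(1)\le\frac{\mathcal M}{2nd}\le\frac{F((1+s)\xi)-F(\xi)}s+o(1).
\end{equation}
If $q_*$ is unique, then $s\mapsto F(s\xi_\infty)$ has derivative $\xi_\infty(q_*)/4$ at $1$. Since $\E|\theta|^2/2nd\to\xi_\infty(1)/4$, the second assertion follows.
\end{proof}

\begin{corollary}\label{cor:overlap}
If $\limsup n/n_c<1$ and $X'$ is a posterior sample given $A$, then $\Omega/nd\to0$ in probability.
\end{corollary}
\begin{proof}
Here $F((1+s)\xi)=0$ for some fixed $s>0$. So $\E\Omega=\mathcal M=o(nd)$ by \eqref{eq:sandwich}, which is trivially valid also when $G\to0$. By \eqref{eq:overlap-lower}, the negative part of $\Omega$ has mean $o(nd)$.
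\end{proof}

\section{Below the threshold: from small overlap to the likelihood ratio}\label{sec:below}
In this section $G$ and $\sigma$ are bounded, except in the last paragraph. Put $\rho=n\|K\|_\op^2$. Since $d\|K\|_\op^4\le\tau\le Cn^{-2}$, we have
\begin{equation}\label{eq:small}
 g_1\le\rho\le Cd^{-1/2},\qquad Ga_1^2=g_1dh\le Cd^{-1/2},\qquad Gd=nh=o(n^{1/3}).
\end{equation}
The last bound is proved in Lemma~\ref{lem:graphs}.

Let $X$ and $X'$ be independent uniform samples, and let $z_i=(X_i,X_i')$. For $z=(x,x')$ and $w=(y,y')$ in $S^{d-1}\times S^{d-1}$, put $\Gamma(z,w)=\kappa(\ip xy)\kappa(\ip{x'}{y'})$ and $\Gamma_{ij}=\Gamma(z_i,z_j)$. As an operator, $\Gamma=K\otimes K$. It annihilates constants, has norm $\rho/n$, and has eigenvalues of absolute sum $\beta^2$. Also $|\Gamma|\le\beta^2$ and $\|\Gamma(z,\cdot)\|_2=h$. For $V\subset[n]$ define
\[
 \Pi_V=\prod_{\{i,j\}\subset V}(1+\Gamma_{ij}),\qquad u_V=\sum_{i\in V}\Gamma(z_i,\cdot),\qquad\phi_V=\prod_{i\in V}\bigl(1+\Gamma(z_i,\cdot)\bigr).
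\]
The factor $1+\Gamma_{ij}$ is the inner product in $L^2(Q)$ of two likelihood ratios of one edge, so it is nonnegative. Hence $0\le\Pi_{[n]}\le e^\Omega$ and $0\le\phi_V\le e^{u_V}$.

Call $V$ \emph{separated} if $|\ip{X_i}{X_j}|$ and $|\ip{X_i'}{X_j'}|$ are at most $\log n/\sqrt d$ for all distinct $i,j\in V$. A given pair violates this with probability at most $4e^{-(\log n)^2/2}$.

\begin{proposition}\label{prop:second}
There is a constant $\eps_1>0$ such that the event
\[
 \mathcal E=\{X,X'\in\cX,\ \ \Omega\le\eps_1nd,\ \ [n]\text{ is separated}\}
\]
satisfies $\E[\Pi_{[n]};\mathcal E]\le e^{\sigma^2}+o(1)$.
\end{proposition}

We first prove a crude bound, then use it to replace $\mathcal E$ by a bound on the functions $u_V$, and finally remove vertices one at a time. Put
\[
 \zeta_0=(1+Gd^2)\log n,\qquad\zeta=(d+Gd^2)\log^2n .
\]

\subsection{Moderate overlaps}
\begin{lemma}\label{lem:moderate}
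For small $\eps_1$, we have $\E[e^{2\Omega};\mathcal E]\le e^{C\zeta_0}$.
\end{lemma}
\begin{proof}
Fix $k\ge\ell$ and $X\in\cX$. Let $E$ be an event for $X'$ of probability $e^{-D}$, and let $\nu$ be the law of $X'$ given $E$. We shall find a constant $\eps_0>0$ such that
\begin{equation}\label{eq:conditional}
 \E_\nu\Omega_{k\ell}\le\frac D{4L^2}+C\zeta_0\qquad\text{whenever }D\le\eps_0nd .
\end{equation}

Let $\mathcal F_i=\sigma(X_1',\dots,X_i')$. Let $D_i$ be the relative entropy from $\mu$ of the $\nu$-law of $X_i'$ given $\mathcal F_{i-1}$, and let $\bar D=\sum_iD_i$. By the chain rule, $\E_\nu\bar D=D$ and $\E_\nu[\sum_{j\ge i}D_j|\mathcal F_{i-1}]=D+\log R_{i-1}$, where $R_i=\PP(E)/\PP(E|\mathcal F_i)$. Under $\nu$, the sequence $R_i$ is a supermartingale starting at one, so $\nu(\max_i\log R_i\ge s)\le e^{-s}$. Since $\bar D^2\le2\sum_iD_i\sum_{j\ge i}D_j$, we get $\E_\nu\bar D^2\le2\E_\nu[\bar D(D+\max_i\log R_i)]$. Hence
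\begin{equation}\label{eq:garsia}
 (\E_\nu\bar D^2)^{1/2}\le C(D+1).
\end{equation}

Let $\varphi_i=Y_\ell(X_i')/\sqrt{M_\ell}$, a unit vector. Put $m_i=\E_\nu[\varphi_i|\mathcal F_{i-1}]$ and $\Delta_i=\varphi_i-m_i$. The entropy inequality and Lemma~\ref{lem:poly}(c) give $t|m_i|\le D_i+Ct^2/M_\ell$ for $0\le t\le c_0d$. Taking $t=\min(c_0d,\sqrt{D_iM_\ell})$, we find
\begin{equation}\label{eq:mean}
 |m_i|\le C\bigl(D_i/d+\sqrt{D_i/M_\ell}\bigr),\qquad|m_i|^2\le\min(1,CD_i/d).
\end{equation}
Let $J=\lambda_k\bY_k\bY_k^\top-a_kI$, which has zero diagonal. Regard $\varphi$, $m$ and $\Delta$ as matrices with $n$ rows. The $\Delta_i$ are martingale differences, so
\[
 \E_\nu\Omega_{k\ell}=\frac{a_\ell}2\,\E_\nu\ip\varphi{J\varphi}=\frac{a_\ell}2\,\E_\nu\ip m{Jm}+a_\ell\,\E_\nu\ip m{J\Delta}.
\]

For the first term, fix $\gamma\in(0,1)$ and an integer $b\ge1$. Let $S=\{i:D_i>\gamma d\}$, so that $|S|\le\bar D/\gamma d$. Split $m=m^0+m^1$, where $m^1$ consists of the rows in $S$. By \eqref{eq:mean}, $\|m^0\|_F^2\le C(\gamma+d/M_\ell)\bar D/d$. Hence, by \eqref{eq:N},
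\[
 |a_\ell\lambda_k|\,\|\bY_k^\top m^0\|_F^2\le C\bigl(\sqrt{g_\ell}+d^{-1/2}\bigr)\Bigl(\gamma+\frac d{M_\ell}\Bigr)\bar D\le C(\gamma+o(1))\bar D .
\]
For $\ell=1$ the last step uses $g_1\to0$. By Lemma~\ref{lem:typical}, the rows of $\bY_k$ in $S$ form a matrix of squared operator norm at most $CN_k/b^2+b^2|S|$. Hence
\[
 |a_\ell\lambda_k|\,\|\bY_k^\top m^1\|_F^2\le Cd\Bigl(\frac1{b^2}+\frac{b^2|S|}n\Bigr)|S|\le\frac{C\bar D}{\gamma b^2}+\frac{Cb^2\bar D^2}{\gamma^2nd}.
\]
The part $-a_kI$ of $J$ contributes at most $C\bar D/d$.

For the second term, Lemma~\ref{lem:typical} gives $\sum_jJ_{ij}^2\le Ch_kN_k\le Cd$ for each $i$. Azuma's inequality in Hilbert space \cite[Theorem 3.5]{Pinelis} then gives $\E_\nu\max_i|(J\Delta)_i|^2\le Cd\log n$. By \eqref{eq:mean}, $\sum_i|m_i|\le C(\bar D/d+\sqrt{n\bar D/M_\ell})$. Using \eqref{eq:garsia},
\[
 |a_\ell\,\E_\nu\ip m{J\Delta}|\le C\beta\sqrt{\frac{\log n}d}\,(D+1)+C\sqrt{Gd^2D\log n}.
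\]
By \eqref{eq:beta}, $\beta^2\log n/d\le C\min(1/d,d^L/n)\log n\to0$. Choose $\gamma$ small, then $b$ large, then $\eps_0$ small. With \eqref{eq:garsia}, the three estimates prove \eqref{eq:conditional}.

Apply \eqref{eq:conditional} to the upper level sets of $\Omega_{k\ell}$. It shows that $\PP(\Omega_{k\ell}>s/4L^2+C\zeta_0\mid X)\le e^{-s}$ for $0\le s\le\eps_0nd$. For $k<\ell$, exchange $X$ and $X'$. A union bound gives
\[
 \PP\bigl(X,X'\in\cX,\ \Omega>s/4+C\zeta_0\bigr)\le L^2e^{-s},\qquad0\le s\le\eps_0nd .
\]
Integrating this tail proves the lemma with $\eps_1=\eps_0/4$.
\end{proof}

\subsection{The field seen by a new vertex}
Fix $\eps=c_0/16$. An \emph{interval} of $V$ is the intersection of $V$ with an interval of integers. Let $\mathfrak m(V)$ be the maximum of $\|u_I\|_\infty$ over the intervals $I$ of $V$.

\begin{lemma}\label{lem:sup}
For every $I\subset[n]$, $\PP(I\text{ is separated},\ \|u_I\|_\infty>\eps d/2)\le e^{-\zeta}$.
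\end{lemma}
\begin{proof}
Let $\alpha^2=2\log n/\sqrt d$ and $\kappa^\flat(t)=\kappa(t)\mathbf1_{|t|\le\alpha}$. Define $\Gamma^\flat$ and $u^\flat_I$ from $\kappa^\flat$. Suppose $I$ is separated and $r$ of its points satisfy $|\ip y{X_i}|>\alpha$ for a unit vector $y$. Their Gram matrix has norm at least $r\alpha^2$ and at most $1+r\alpha^2/2$, so $r\le\sqrt d$. Thus $\|u_I-u_I^\flat\|_\infty\le C\sqrt d$. By Lemma~\ref{lem:poly}(b), $\|u_I\|_\infty$ is at most twice the maximum of $|u_I|$ over a fixed net of $e^{Cd}$ points. It therefore suffices to show that $\PP(|u_I^\flat(w)|>\eps d/8)\le e^{-2\zeta+o(\zeta)}$ for each $w$.

Put $\vartheta=16\zeta/\eps d$. The bound on $P_\ell$ after \eqref{eq:hermite} gives $\kappa^\flat(t)^2\le C(t^2+1/d)(a_1^2+\beta^2\min(\alpha^2,1))$. By \eqref{eq:beta} and \eqref{eq:small},
\[
 \frac\vartheta d\bigl(a_1^2+\beta^2\min(\alpha^2,1)\bigr)\le C\min\Bigl\{\frac{\log^3n}{\sqrt d},\frac{d^{L+1}\log^2n}n\Bigr\}\longrightarrow0 .
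\]
Since $\sqrt d\ip y{X_1}$ is subgaussian, $\E e^{\vartheta(\kappa^\flat)^2}\le C$. Hence
\[
 \E\bigl[(\Gamma^\flat)^2e^{\vartheta|\Gamma^\flat|}\bigr]\le\bigl(\E\kappa^2e^{\vartheta(\kappa^\flat)^2/2}\bigr)^2\le Ch^2 .
\]
Also $\E\Gamma^\flat=(\E(\kappa-\kappa^\flat))^2\le h/d\alpha^2=o(h)$, and $\vartheta h\le C(h+nh^2)\log^2n\to0$. Therefore $\E e^{\pm\vartheta u_I^\flat(w)}\le e^{o(\vartheta nh)}=e^{o(\zeta)}$, and Markov's inequality applies.
\end{proof}

\begin{lemma}\label{lem:energy}
For every $V\subset[n]$, both $\E[\Pi_V^2;\mathfrak m(V)\le2\eps d]$ and $\E[e^{n\|u_V\|_2^2};\mathfrak m(V)\le2\eps d]$ are at most $e^{CG^2d^2}$.
\end{lemma}
\begin{proof}
We may take $V$ to be an initial segment. For $s\in\{0,2\}$ and a constant $C_1\ge1$, let
\[
 R_t=\exp\Bigl(s\sum_{i<j\le t}\Gamma_{ij}+C_1(2n-t)\|u_{[t]}\|_2^2\Bigr)\mathbf1\{\mathfrak m([t])\le2\eps d\}.
\]
Write $u=u_{[t-1]}$. Then $\|u_{[t]}\|_2^2=\|u\|_2^2+2(\Gamma u)(z_t)+h^2$, so
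\[
 \E_{z_t}R_t\le R_{t-1}\exp\bigl(2C_1nh^2-C_1\|u\|_2^2\bigr)\,\E e^{\tilde u},\qquad\tilde u=su+2C_1(2n-t)\Gamma u .
\]
By Lemma~\ref{lem:poly}(b) and $\rho\to0$, we have $\|\tilde u\|_r\le3\|u\|_r$ for $r=2,\infty$. If $R_{t-1}>0$, Lemma~\ref{lem:poly}(c) gives $\log\E e^{\tilde u}\le C\|u\|_2^2$, with $C$ independent of $C_1$. For $C_1\ge C$ we conclude that $\E R_t\le e^{2C_1n^2h^2}$, and $nh=Gd$.
\end{proof}

Call $V$ \emph{regular} if it is separated, $\mathfrak m(V)\le\eps d/2$, and $\|u_I\|_2\le1$ for all intervals $I$ of $V$. Let $\mathcal D_V$ be the event that $V$ is separated and $\mathfrak m(V)\le2\eps d$, but $V$ is not regular. The last two lemmas give $\PP(\mathcal D_V)\le n^2(e^{-\zeta}+e^{CG^2d^2-n})$. Since $G^2d^2+\log n=o(\min(\zeta,n))$, Cauchy--Schwarz shows that, for every constant $C'$,
\begin{equation}\label{eq:shell}
 e^{C'G^2d^2}\,\E[\Pi_V;\mathcal D_V]=n^{-\omega(1)} .
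\end{equation}

If $V$ is regular and $I$ is an interval of $V$, then
\begin{equation}\label{eq:phi}
 \|\phi_I\|_8\le C,\qquad\|\phi_I-1\|_4\le C\bigl(\|u_I\|_2+nh^2\bigr).
\end{equation}
To see this, let $\Sigma_I=\sum_{i\in I}\Gamma(z_i,\cdot)^2$. Where $\Sigma_I\le1/4$ we have $\phi_I\ge e^{u_I-\Sigma_I}$, and elsewhere $\phi_I\ge0$. So $|\phi_I-1|\le|u_I|e^{|u_I|}+4\Sigma_I$, and Lemma~\ref{lem:poly}(a),(c) gives \eqref{eq:phi}.

\subsection{Removing one vertex}
\begin{proof}[Proof of Proposition~\ref{prop:second}]
Let $\mathcal G_V$ be the event that $V$ is separated and $\mathfrak m(V)\le\eps d$. Put $\cZ_t=\E[\Pi_{[t]};\mathcal G_{[t]}]$ and $\cZ^*_t=\max_{0\le s\le t}\cZ_s\ge1$. By Lemmas~\ref{lem:moderate} and~\ref{lem:sup},
\[
 \E[\Pi_{[n]};\mathcal E]\le\cZ_n+\bigl(e^{C\zeta_0}n^2e^{-\zeta}\bigr)^{1/2}=\cZ_n+o(1).
\]
It suffices to prove that, uniformly in $t\le n$,
\begin{equation}\label{eq:recursion}
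 \cZ_t\le\Bigl(1+\binom{t-1}2\delta^2+3\binom{t-1}3\tau^2+o(1/n)\Bigr)\cZ^*_{t-1},
\end{equation}
because the product of these factors is at most $e^{\sigma^2+o(1)}$.

\emph{The expansion.} Let $r_0=2L+4$. Write $\Pi_{[t]}=\sum_H\prod_{e\in H}\Gamma_e$, summed over all graphs $H$ on $[t]$. Explore $H$ by breadth-first search from $t$: each discovered vertex in its turn queries the undiscovered vertices in increasing order. Stop when the component is exhausted, or as soon as $r_0$ vertices have been discovered. Let $S$ be the discovered set and $V=[t]\setminus S$.

If $|S|<r_0$, group the graphs by the component $H_0$ of $t$. If $|S|=r_0$, group them by the search tree $\mathcal T$. The tree determines all queries and answers, and the unqueried pairs are unconstrained. Thus $\Pi_{[t]}$ is a sum of $O(n^{r_0-1})$ terms $\Psi\Pi_V$, where
\[
 \Psi=\prod_{e\in H_0}\Gamma_e\qquad\text{or}\qquad\Psi=\prod_{e\in\mathcal T}\Gamma_e\prod_{e\in\mathcal T'}(1+\Gamma_e)\prod_{a\in S}\phi_{I_a}(z_a).
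\]
Here $\mathcal T'$ is the set of unqueried pairs inside $S$, and each $I_a$ is a possibly empty interval of $V$.

\emph{Moving the cutoff.} We have $|\mathfrak m(V)-\mathfrak m([t])|\le r_0\beta^2$. If $\mathcal G_{[t]}$ holds and $V$ is not regular, then $\mathcal D_V$ holds. On $\mathcal D_V$ the conditional $L^2$ norm of $\Psi$ given $(z_i)_{i\in V}$ is at most $Ce^{CG^2d^2}$, by Lemma~\ref{lem:poly}(c) and $\|u_I\|_2\le Gd$. If $V$ is regular, that norm is at most $C$ and $\mathcal G_V$ holds. In this case $\mathcal G_{[t]}$ can fail only through a pair meeting $S$ that is not separated, which has conditional probability $n^{-\omega(1)}$. By \eqref{eq:shell},
\[
 \E[\Psi\Pi_V;\mathcal G_{[t]}]\le\E[\Psi\Pi_V;V\text{ regular}]+n^{-\omega(1)}\cZ^*_{t-1}.
\]
The variables $z_a$, $a\in S$, can now be integrated without constraint.

\emph{Small components.} Here $\E\Psi=w(H_0)^2$, where $w(H)=\E\prod_{e\in H}\theta_e$. Such a term contributes at most $w(H_0)^2\cZ^*_{t-1}$. The isolated vertex, the triangles and the four-cycles give the three main terms of \eqref{eq:recursion}. By Lemma~\ref{lem:graphs}, all other components give $o(1/n)\cZ^*_{t-1}$ in total.

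\emph{Trees.} For any functions $f_a$,
\begin{equation}\label{eq:tree}
 \Bigl|\E\prod_{e\in\mathcal T}\Gamma_e\prod_{a\in S}f_a(z_a)\Bigr|\le C(\rho/n)^{r_0-1}\prod_{a\in S}\|f_a\|_4 .
\end{equation}
Indeed, integrate from the leaves to the root. Each edge applies the operator $\Gamma$, whose output is a polynomial of degree at most $L$ in each variable. Lemma~\ref{lem:poly}(a) and H\"older's inequality then control the product formed at the next vertex.

Expand the product over $\mathcal T'$. In a term with at least one additional edge, expand each such edge in the eigenfunctions of $\Gamma$. These have bounded moments, and the eigenvalues have absolute sum $\beta^2\le C$. By \eqref{eq:phi} and \eqref{eq:tree}, the term is at most $C\beta^2(\rho/n)^{r_0-1}$. In the term with no additional edge, $\phi_{I_a}$ may be replaced by $\phi_{I_a}-1$ at two leaves of $\mathcal T$, because $\Gamma1=0$. So, when $V$ is regular,
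\[
 \bigl|\E[\Psi\mid(z_i)_{i\in V}]\bigr|\le C(\rho/n)^{r_0-1}\Bigl(\beta^2+nh^2+\sum_{a\in S}\|u_{I_a}\|_2^2\Bigr).
\]
Apply the inequality $y\le y_0+2e^{(y-y_0)/2}$ to $y=n\|u_I\|_2^2$, with $y_0$ a large multiple of $G^2d^2$. Cauchy--Schwarz and Lemma~\ref{lem:energy} give
\[
 \E\bigl[n\|u_I\|_2^2\,\Pi_V;V\text{ regular}\bigr]\le Cd^2\cZ^*_{t-1}.
\]
Also $\beta^2+nh^2\le Cd^{L+1}/n$ by \eqref{eq:beta}. All trees together therefore contribute at most
\[
 C\rho^{2L+3}\,\frac{d^{L+1}}n\,\cZ^*_{t-1}\le\frac C{n\sqrt d}\,\cZ^*_{t-1}.
\]
This proves \eqref{eq:recursion}.
\end{proof}

\subsection{The limit of the likelihood ratio}
\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Since $n\le n_c\le Cd/h$, the quantity $G$ is bounded. By passing to subsequences, we may assume that $\sigma\to\sigma_0\in[0,\infty]$.

Suppose that $\sigma_0<\infty$. Let $e(A)$ be the probability of $\mathcal E$ for two independent posterior samples given $A$. Under $P$ each sample is uniformly distributed, so Corollary~\ref{cor:overlap} gives $\E_Pe(A)\to1$. Put $\tilde\Lambda=e\Lambda$. Then $\E_Q|\Lambda-\tilde\Lambda|\to0$. Bayes' formula and Proposition~\ref{prop:second} give
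\[
 \E_Q\tilde\Lambda^2\le\E_Q[e\Lambda^2]=\E[\Pi_{[n]};\mathcal E]\le e^{\sigma_0^2}+o(1).
\]
Let $S=\delta S_3+\tau S_4$ and $\Lambda_M=\min(e^{S-\sigma^2/2},M)$. Then
\[
 \E_Q(\tilde\Lambda-\Lambda_M)^2\le e^{\sigma_0^2}-2\E_P\Lambda_M+\E_Q\Lambda_M^2+o(1).
\]
By Lemma~\ref{lem:clt}, both expectations on the right tend to $e^{\sigma_0^2}$ as $n\to\infty$ and then $M\to\infty$. Hence $\Lambda-e^{S-\sigma^2/2}\to0$ in $Q$-probability. Since $S$ is tight, this is the stated expansion of $\log\Lambda$. It also gives $\TV(P,Q)=\E_Q(1-\Lambda)_+\to2\Phi(\sigma_0/2)-1$.

If $\sigma_0=\infty$, fix $M>0$ and keep the least number of vertices for which the corresponding value of $\sigma$ is at least $M$. This number diverges because $\delta,\tau\to0$, so that value tends to $M$. The previous case gives $\liminf\TV(P,Q)\ge2\Phi(M/2)-1$. Let $M\to\infty$.
\end{proof}

\section{Conclusions and further questions}\label{sec:questions}
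In growing dimension, the testing problem for kernels of bounded degree depends only on the two numbers $\sigma$ and $n/n_c$, as long as the second stays away from one. Our results do not cover the point $n/n_c\to1$ or bounded $d$.

\begin{question}
What are the location and width of the window in which the total variation of the quartic model passes from zero to one?
\end{question}

Theorem~\ref{thm:entropy} has an error $o(nd)$, which is too large to decide this. The lower-order terms may depend on $b$ and $p$.

\begin{question}
Can a polynomial-time test succeed when $n>n_c$ and $\sigma\to0$?
\end{question}

The test of Section~\ref{sec:detect} evaluates the full likelihood ratio. In this regime, polynomials of fixed degree have vanishing standardized mean gaps \cite[Proposition A.1]{Luo}.

\appendix
\section{Fixed subgraphs and cycle statistics}
Throughout the appendix, $G$ and $\sigma$ are bounded, so that $\rho\le Cd^{-1/2}$. Recall that $w(H)=\E\prod_{e\in H}\theta_e$. The suppression of paths in the next proof is taken from \cite[Proposition A.1]{Luo}.

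\begin{lemma}\label{lem:graphs}
We have $nh=o(n^{1/3})$. If $H$ is a fixed connected graph on $v\ge2$ vertices, other than the triangle and the four-cycle, then $n^vw(H)^2\to0$.
\end{lemma}
\begin{proof}
Let $y_\ell=nh_\ell$. The bounds on $\beta$, $n^2\tau$ and $G$ give $y_\ell\le C\min(n/d^\ell,d^{\ell/2},d)$. For $\ell\ge3$ this implies $y_\ell^4\le Cn$. Level $\ell$ contributes $\pm y_\ell^{3/2}/\sqrt{M_\ell}$ to the bounded quantity $n^{3/2}\delta$.

Suppose that $y_2^3/n$ stays away from zero along a subsequence. Then $y_2\asymp d$, so level two contributes order $d^{1/2}$. The other levels contribute $O(d^{1/4})$, a contradiction. Suppose instead that $y_1^3/n$ stays away from zero. Then $y_1\asymp\sqrt d$ and $n\asymp d^{3/2}$. Level one contributes order $d^{1/4}$ and the others $o(1)$, again a contradiction. This proves the first assertion.

By rotational invariance, $w(H)$ is the product of its values on the blocks of $H$, and it vanishes on a single edge. The vertex counts of the blocks sum to $v$ plus the number of blocks minus one. Triangles and four-cycles have $n^vw^2\le C$. It is therefore enough to treat a $2$-connected $H$.

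For a cycle of length $m\ge5$, we have $n^m(\tr K^m)^2\le n^4\tau^2\rho^{m-4}\to0$. Otherwise $H$ has $v_0\ge2$ vertices of degree at least three. They are joined by $e_0$ edges and by $r$ paths with distinct endpoints and lengths $2+j_1,\dots,2+j_r$. Put $j=\sum j_i$. Then $v=v_0+r+j$ and $3v_0\le2(e_0+r)$. Integrating a path of length $2+j_i$ gives the kernel of $K^{2+j_i}$, whose squared $L^2$ norm is at most $\tau\|K\|_\op^{2j_i}$. By H\"older's inequality and Lemma~\ref{lem:poly}(a),
\[
 n^vw(H)^2=O\bigl((n^{2/3}h)^{e_0}(n^{5/3}\tau)^r\rho^j\bigr)=o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:clt}
If $\sigma\to\sigma_0$, then $S=\delta S_3+\tau S_4$ converges in law to $N(0,\sigma_0^2)$ under $Q$, and to $N(\sigma_0^2,\sigma_0^2)$ under $P$.
\end{lemma}
\begin{proof}
By complementing the graph, assume $p\le1/2$. Under $Q$, the statistic $S$ is centered with variance $\sigma^2$, which settles its limit when $\sigma_0=0$. If $\sigma_0>0$, then $np\to\infty$, because \eqref{eq:beta} gives $|\delta|\le Cp^{3/2}/d^2$ and $\tau\le Cp^2/d^3$. When $np\to\infty$, the standardized counts $S_3$ and $S_4$ converge jointly to independent standard normal variables \cite[Theorem 6.43]{JLR}. This proves the claim for $Q$.

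Generate $A\sim P$ and $A^0\sim Q$ from the same uniform edge variables. Write $\bar A_e=\theta_e+\eta_e$. Given $X$, the $\eta_e$ are independent and centered, with variances at most $(1+B_0)^2$. Expand $S_m(A)$ accordingly for $m=3,4$. We show that
\begin{equation}\label{eq:shift}
 S_m(A)=S_m(A^0)+\E_PS_m+o(n^{m/2})
\end{equation}
in probability. This gives $S(A)=S(A^0)+\sigma^2+o(1)$, as required.

\emph{Terms with only $\eta$.} We have $\E(\eta_e-\bar A^0_e)^2\le\E|W-p|/(p(1-p))\le Cd^{-1/2}$. Distinct cycles are orthogonal given $X$. So these terms differ from $S_m(A^0)$ by $O(n^md^{-1/2})$ in mean square.

\emph{Mixed terms.} Let $J=(\theta_{ij})$, with zero diagonal. Then $\E\|J\|_F^2=o(n^2)$ and $\E\tr J^4\le n^4\tau+Cn^3h^2\le Cn^2$, so $\|J\|_\op^2=O(n)$ in probability. Given $X$, distinct monomials in $\eta$ are orthogonal. A path of $\eta$-edges from $i$ to $j$ is closed by one, two or three $\theta$-edges. Its coefficient is, respectively,
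\[
 J_{ij},\qquad(J^2)_{ij}\ \text{ or }\ (J^2)_{ij}-J_{ik}J_{kj},\qquad(J^3)_{ij}-J_{ij}\bigl((J^2)_{ii}+(J^2)_{jj}\bigr)+J_{ij}^3,
\]
where $k$ is the middle vertex of a path with two $\eta$-edges. Two disjoint $\eta$-edges $ij$ and $kl$ have coefficient $J_{ik}J_{jl}+J_{il}J_{jk}$. Summing squares bounds the conditional variance by $C(n+\|J\|_\op^2)^{m-2}\|J\|_F^2$, which is $o(n^m)$ in probability.

\emph{Terms with only $\theta$.} Their mean is $\E_PS_m$. Two cycles with at most one common vertex are uncorrelated. Given $j\ge2$ of its vertices, the conditional mean of a cycle is a product of $j$ kernels of powers of $K$. Its squared $L^2$ norm is at most $Ch^j\|K\|_\op^{2(m-j)}$, by Lemma~\ref{lem:poly}(a). There are $O(n^{2m-j})$ pairs of cycles with $j$ common vertices. The variance is thus at most $Cn^m\sum_{j=2}^mh^j\rho^{m-j}=o(n^m)$. This proves \eqref{eq:shift}.
\end{proof}

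\end{document}
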